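\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\alg{\hat{\mathcal{A}}}
\def\F{\mathcal{F}}
\def\PP{\mathcal{P}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\gr{\operatorname{gr}}
\def\Id{\operatorname{Id}}
\def\Cone{\operatorname{Cone}}
\def\comm{^{\operatorname{comm}}}
\def\co{\colon\thinspace}

\begin{document}

\title[Invariance in rational Legendrian SFT]{Invariance in rational Symplectic Field Theory for Legendrian knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two Legendrian knots in standard contact three-space have equivalent LSFT algebras if and only if their Chekanov--Eliashberg algebras are stably tame isomorphic. In particular the LSFT algebra is invariant under all Legendrian isotopies, as conjectured by Ng. We also prove that the Hamiltonian of rational Symplectic Field Theory, together with its bracket, is an invariant of Legendrian links. This gives the invariance of the $L_\infty$ structure on Legendrian contact homology.
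\end{abstract}

\maketitle

\section{Introduction}

Holomorphic curves supply some of the most effective invariants of Legendrian knots. The first was Legendrian contact homology \cite{Che,Eli}, the homology of a differential graded algebra (DGA) whose differential counts disks with one positive puncture. It is the lowest layer of Symplectic Field Theory (SFT) \cite{EGH}, where any number of positive punctures is allowed. Disks with several positive punctures can bubble along the boundary, and Cieliebak, Latschev, and Mohnke proposed to correct for this by string topology \cite{CL}. Ng \cite{Ng10} carried this out for knots in $\R^3$. He obtained a filtered curved dg-algebra over $\Z$, the \emph{LSFT algebra}, which has the Chekanov--Eliashberg DGA as its lowest quotient.

Ng proved that the LSFT algebra is invariant under \emph{restricted} isotopies, in which Reidemeister II moves must stay away from a loop on the outside of the diagram. He conjectured that the restriction can be removed. Later he recast the theory as an $L_\infty$ structure on the commutative DGA of a link \cite{Ng23}. He proved invariance of that structure through the binary operation $\ell_2$, and conjectured invariance of the whole structure. The theory has also been extended to annuli \cite{Duk}, with invariance for resolutions of fronts, and to bordered diagrams \cite{Wlo}, and it has been applied to Sabloff duality \cite{Chen}.

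In this paper we prove both invariance statements, and we determine exactly what the LSFT algebra knows about a knot. The DGA is always the fully noncommutative one, in which the base point variable $t$ does not commute with Reeb chords. Equivalence of LSFT algebras has its original meaning from \cite{Ng10}.

\begin{theorem}[see Theorem~\ref{thm:iff}]\label{thm:main1}
Two Legendrian knots have equivalent LSFT algebras over $\Z$ if and only if their DGAs are stably tame isomorphic.
\end{theorem}

\begin{corollary}[see Corollary~\ref{cor:inv}]
The LSFT algebra is invariant, up to equivalence, under arbitrary Legendrian isotopies.
\end{corollary}

The reason for Theorem~\ref{thm:main1} is that the LSFT algebra is, up to stabilization, an algebra of noncommutative differential forms on the DGA (Theorem~\ref{thm:model}). Thus it cannot separate knots that the DGA does not separate. This applies in particular to satellite knots of stabilized knots; the possibility of new information there was raised for doubles in \cite{Ng10}.

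Equivalences of LSFT algebras forget the SFT bracket, so it is natural to ask for invariance of the theory with the bracket retained. We package this finer structure as an \emph{extended Hamiltonian} $H$, the sum of the count of disks and an explicit quartic term.

\begin{theorem}[see Theorems~\ref{thm:ham} and~\ref{thm:linf}]\label{thm:main2}
Over $\Q$, the extended Hamiltonian of a pointed Legendrian link is invariant under Legendrian isotopy, up to canonical transformations and stabilizations. Consequently the $L_\infty$ structure on the commutative DGA is invariant up to $L_\infty$ equivalence.
\end{theorem}

\noindent
The second statement is the invariance conjectured in \cite[Conjecture~1.3]{Ng23}; conventions are discussed in Section~\ref{ssec:ham}. We do not decide whether $H$ is also determined by the DGA, and we do not treat Lagrangian cobordisms.

Several ideas come from elsewhere. Displacing a parallel copy of a knot to obtain duality is due to Sabloff \cite{Sab}; see also \cite{EES}. Bimodule forms of this duality appear in work of Legout \cite{Leg}, Chen \cite{Chen}, and Ma and Sabloff \cite{MS}. Chen's paper, which builds the duality map over the augmentation category from the LSFT algebra, is the closest to ours. Our algebra of forms is a dg version of a construction of Ginzburg and Schedler \cite{GS}. The quartic term in $H$ is Van den Bergh's fusion term \cite{VdB}. The correspondences between disks in Section~\ref{sec:inv} are those of \cite{Che,Ng10}.

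Section~\ref{sec:setup} contains the definitions and the precise statements. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:two} and Theorem~\ref{thm:main2} in Section~\ref{sec:inv}; the two proofs are independent. Appendix~A compares sign conventions.

\section{The SFT Invariants}\label{sec:setup}

\subsection{Algebraic setup: free curved algebras}

All commutators are graded.

\begin{definition}
Let $X_0,X_1$ be finite $\Z$-graded sets, and let $t$ have even degree. The \emph{weight} of a word in $\Z\langle t^{\pm1},X_0,X_1\rangle$ is its number of letters from $X_1$. Let $R$ be the completion with respect to weight, and let $\F^kR$ be the part of weight at least $k$. A \emph{free curved algebra} is such an $R$ with a filtered derivation $d$ of degree $-1$ and an element $F\in\F^1R$ of degree $-2$, such that
\[
dt\in\F^1R,\qquad dF=0,\qquad d^2=[F,\cdot\,].
\]
It is an \emph{LSFT algebra} if $X_0=\{q_1,\dots,q_n\}$ and $X_1=\{p_1,\dots,p_n\}$ with $|p_j|+|q_j|=-1$.
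\end{definition}

We write $\partial$ for the differential induced on $\gr R$. Then $A=\gr^0R$ is a DGA, and $\gr^1R$ is a dg $A$-bimodule with basis $X_1$. Forgetting differentials, we view both as subsets of $R$.

The following operations come from \cite[\S2.2]{Ng10}. An isomorphism is \emph{tame} if it is a composition of maps of two types.
\begin{itemize}
\item[(E1)] Relabel $X_0$ and $X_1$, and replace each of their elements $c$ by some $\pm t^\alpha ct^\beta$. Degrees of generators are shifted accordingly, as happens in \cite{Ng10} when the base point moves.
\item[(E2)] Replace one generator $c$ by $c+v+u$. Here $v$ has the same weight as $c$ and does not involve $c$, and $u$ has higher weight. If $c=t$ we require $v=0$.
\end{itemize}
A \emph{gauge change} by $\alpha\in\F^1R$, where $|\alpha|=-1$, replaces $(d,F)$ by $(d+[\alpha,\cdot\,],F+d\alpha+\alpha^2)$. We write $R\approx R'$ if $R$ and $R'$ are related by tame isomorphisms and gauge changes. A \emph{stabilization of weight $k\in\{0,1\}$ and degree $i$} adds two generators $u,v$ to $X_k$, with
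\[
|u|=i,\qquad du=v,\qquad dv=[F,u].
\]
A \emph{paired stabilization} consists of one of weight $0$ and degree $i$ and one of weight $1$ and degree $-i$.

Two LSFT algebras are \emph{equivalent} if they are connected, through LSFT algebras, by $\approx$ and paired stabilizations. This is \cite[Definition~2.14]{Ng10}; see Lemma~\ref{lem:basic}(c). Reducing these operations modulo $\F^1$ gives \emph{stable tame isomorphism} of DGAs.

\subsection{Combinatorial description}\label{ssec:comb}

Let $\Lambda\subset(\R^3,\ker(dz-y\,dx))$ be a \emph{pointed} Legendrian link: it is oriented and has at least one base point on each component. We assume that its $xy$ projection is generic. The base points cut $\Lambda$ into \emph{arcs}, each ordered by the orientation.

We use letters $s$, each of which jumps from a point $s^-$ to a point $s^+$. The letter $p_j$ jumps from the bottom of the $j$-th Reeb chord to its top, and $q_j$ jumps back. The invertible letter $t_i$ jumps across the $i$-th base point, from the end of one arc to the beginning of the next. We use the $\Z$-gradings of \cite{Ng10,Ng23}. Thus $|p_j|+|q_j|=-1$ and $|t_i|$ is even, and $|t|=-2r(\Lambda)$ for a knot with one base point and rotation number $r(\Lambda)$. Put $p_j^*=q_j$, $q_j^*=p_j$, and $\{p_j,q_j\}=-\{q_j,p_j\}=1$. For a chord endpoint $z=s^-$, define the odd element
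\begin{equation}\label{eq:mu}
\mu_z=\{s,s^*\}\,ss^*.
\end{equation}

A \emph{disk} is an immersed polygon with convex corners and with boundary on the diagram, traversed counterclockwise. Each quadrant is labeled by the jump that the boundary makes at a corner there. Corners labeled $p_j$ are \emph{positive}, and the others are \emph{negative}. Each side of a disk has a \emph{direction} $\pm1$ relative to the orientation of $\Lambda$, and each quadrant $Q$ has a sign $\sigma(Q)$. We need only the following properties \cite[Lemmas~2.17 and~2.20]{Ng10}.
\begin{itemize}
\item[(S1)] The directions of the two sides at a corner $s$ have product $(-1)^{|s|}$.
\item[(S2)] Opposite quadrants have opposite signs. If $Q$ is labeled $s$ and $Q'$ is its clockwise neighbor, then $\sigma(Q)\sigma(Q')=\{s,s^*\}$.
\end{itemize}
Property (S2) determines $\sigma$ up to the substitutions $(p_j,q_j)\mapsto(-p_j,-q_j)$.

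Cut the boundary of a disk on a side with direction $\epsilon$, and read off the word $w$ of its corners and base points. The \emph{term} of the disk is $\epsilon\,(\prod_Q\sigma(Q))\,w$, where $Q$ runs over its corners. As a \emph{cyclic word}, that is, modulo commutators, this does not depend on the cut. The Hamiltonian $h$ is the sum of the terms of all disks. The area of a disk is the total length of its positive chords minus that of its negative chords. Every term of $h$ has degree $-2$ and contains a $p$, and only finitely many contain a given number of $p$'s \cite[Lemma~3.12]{Ng10}.

For a cyclic word $w$, the \emph{SFT bracket} $\{w,\cdot\}$ is the derivation of degree $|w|+1$ with
\[
\{w,s^*\}=\{s,s^*\}\sum w'.
\]
The sum is over the occurrences of $s$ in $w$, and $w'$ is the signed word for which $w's$ is the corresponding rotation of $w$. On cyclic words this is a Lie bracket of degree $1$, with $\{b,a\}=(-1)^{|a||b|+|a|+|b|}\{a,b\}$.

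The \emph{string differential} $\delta$ is a derivation. To compute it, represent a word by a path on the diagram with convex corners. Whenever the path passes through a chord endpoint $z$, insert $\mu_z$, multiplied by the direction of the path and the Koszul sign \cite[Definition~3.6]{Ng10}. In \cite{Ng10} the paths start and end at a marked point $\bullet$, and moving $\bullet$ is a gauge change \cite[\S4]{Ng10}. We put such a point immediately after each base point. Let $M_z$ be the sum of $\mu_{z'}$ over the chord endpoints $z'<z$ on the arc of $z$. Then for $s=p_j,q_j$,
\begin{equation}\label{eq:delta}
\delta s=M_{s^-}s-(-1)^{|s|}sM_{s^+}+\tfrac{1+(-1)^{|s|}}{2}\,\mu_{s^-}s,
\qquad \delta t_i=M_{t_i^-}t_i.
\end{equation}
Indeed, the path that runs forward to $s^-$ and backward from $s^+$ has a convex corner if $s$ is odd. If $s$ is even, the path must leave $s^+$ forward and then turn back, which produces the third term.

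\begin{theorem}[{\cite[Propositions~3.13 and~3.15]{Ng10}; \cite[\S2]{Ng23} for links}]\label{thm:ng}
As cyclic words, $\delta h+\frac12\{h,h\}=0$. If $\Lambda$ is a knot with one base point, then $d=\{h,\cdot\}+\delta$ defines an LSFT algebra $\alg(\Lambda)$.
\end{theorem}

Setting all $p_j=0$ in $\{h,\cdot\}$ gives the Chekanov--Eliashberg DGA $A(\Lambda)$.

\subsection{The de Rham model}

Let $A=\Z\langle t^{\pm1},q_1,\dots,q_n\rangle$ be a DGA with $\partial t=0$. Let $W(A)$ be the completed algebra with $X_0=\{q_j\}$ and $X_1=\{\hat q_j,\hat t,\varphi\}$, where $|\hat c|=|c|-1$ and $|\varphi|=-2$. Extend $c\mapsto\hat c$ to a derivation $A\to W(A)$ of degree $-1$. Define a derivation $D$ by
\[
Da=\partial a+\hat a,\qquad D\hat a=[\varphi,a]-\widehat{\partial a},\qquad D\varphi=0\qquad(a\in A).
\]
Then $D^2a=[\varphi,a]$, and hence $D^2\hat a=D^2(Da-\partial a)=[\varphi,\hat a]$. So $W(A)$ is a free curved algebra with curvature $\varphi$.

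In the next four statements, knots have one base point.

\begin{theorem}\label{thm:model}
For every Legendrian knot $\Lambda$, the algebras $\alg(\Lambda)$ and $W(A(\Lambda))$ are related by $\approx$ after stabilizations of weight one.
\end{theorem}

\begin{theorem}\label{thm:iff}
For Legendrian knots $\Lambda$ and $\Lambda'$, the LSFT algebras $\alg(\Lambda)$ and $\alg(\Lambda')$ are equivalent if and only if $A(\Lambda)$ and $A(\Lambda')$ are stably tame isomorphic.
\end{theorem}

The invariance of the DGA, recalled in Theorem~\ref{thm:chekanov}, now gives the following.

\begin{corollary}\label{cor:inv}
Legendrian isotopic knots have equivalent LSFT algebras.
\end{corollary}

We can also identify the commutative complex of \cite[\S2.4]{Ng10}. Let $A\comm$ be the graded commutative quotient of $A(\Lambda)\otimes\Q$.

\begin{corollary}
With rational coefficients, the commutative complex of a knot is filtered chain homotopy equivalent to $(\Omega^*(A\comm)[\varphi],\partial+d_{\mathrm{dR}})$, completed with respect to the ideal generated by $\varphi$ and the one-forms.
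\end{corollary}

\begin{proof}
This complex is the commutative quotient of $W(A(\Lambda))$. Gauge changes do not affect commutative quotients. A stabilization tensors the quotient with the free graded commutative algebra on $u$ and $du$, which retracts onto $\Q$ by a homotopy preserving weight.
\end{proof}

\subsection{The extended Hamiltonian and the $L_\infty$ structure}\label{ssec:ham}

Now let $\Lambda$ be any pointed link, and work over $\Q$. Add letters $t_i^*$ of weight one and degree $-1-|t_i|$, which jump from $t_i^+$ to $t_i^-$. Set $\{t_i^*,t_i\}=-\{t_i,t_i^*\}=1$. The letters are the arrows of a quiver whose vertices are the arcs. Let $\PP$ be its path algebra, with the $t_i$ inverted and completed by weight. Let $\NN$ be the completed space of cyclic words in $\PP$. The SFT bracket extends to the necklace bracket of this quiver (see \cite{VdB}), where occurrences of $t_i^{-1}$ are differentiated by the Leibniz rule.

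Formula \eqref{eq:mu} now defines $\mu_z$ also when $z$ is an end of an arc. From here on, sums over $z$ include these ends, although $M_z$ keeps its meaning. Let $\mu^{(i)}$ be the sum of the $\mu_z$ on the $i$-th arc, and let $\mu=\sum_i\mu^{(i)}$.

\begin{definition}
The \emph{string term} and the \emph{extended Hamiltonian} of $\Lambda$ are
\[
S=-\frac12\sum_{z<z'}\mu_z\mu_{z'}\in\NN,\qquad H=h+S\in\NN,
\]
where the sum is over pairs of points on the same arc.
\end{definition}

We will see in Lemma~\ref{lem:master} that $\{S,\cdot\}=\delta$ on cyclic words without $t_i^*$, and that $\{H,H\}=\frac16\mu^3$.

A \emph{canonical transformation} is a filtered graded isomorphism of such path algebras that fixes the vertices and preserves the bracket. A \emph{stabilization} adds parallel arrows $q_a,q_b$ with $|q_a|=|q_b|+1$, together with $p_a,p_b$, and it adds to the Hamiltonian the element
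\begin{equation}\label{eq:T}
T=\pm q_bp_a+S''-\tfrac12\mu'\mu''.
\end{equation}
Here $\mu'$ and $\mu''$ are the sums of $\mu_z$ over the old points and over the four new points. The element $S''$ is the string term of an ordering of the new points for which $\{S'',q_bp_a\}=0$.

\begin{theorem}\label{thm:ham}
The extended Hamiltonians of Legendrian isotopic pointed links are related by canonical transformations, stabilizations, and their inverses.
\end{theorem}

Let $\OO$ be the completed graded commutative algebra on the letters. The natural map $\NN\to\OO$ preserves brackets, and $\{H,H\}=0$ in $\OO$ because each $\mu^{(i)}$ is odd. Hence the derived brackets
\begin{equation}\label{eq:derived}
\ell_k(a_1,\dots,a_k)=\{\cdots\{\{H,a_1\},a_2\},\dots,a_k\}\big|_{p=t^*=0}
\end{equation}
define, with the usual suspension signs, an $L_\infty$ structure on $A\comm$ \cite{Vor}.

As in \cite{Ng23}, the operation $\ell_k$ counts disks with $k$ positive corners, and $\ell_2$ has an extra term that sends two monomials to a multiple of their product and serves to cancel $\delta$. Such a term is a quadratic expression in the elements $p_jq_j$ and $t_i^*t_i$, or equivalently an alternating form on the $1$-chains of the quiver with arrows $q_j,t_i$. The requirement that it act as $\delta$ on closed words fixes this form whenever one argument is a cycle. The only remaining freedom is therefore to add $\sum c_{ij}\mu^{(i)}\mu^{(j)}$ to $H$ in $\OO$. This term sees only the base points at which words begin and end, and it vanishes if there are at most two base points. Instead of matching one convention at the base points, we treat them all. The orientation signs of \cite{Ng23} differ from ours, but the possible sign rules are related by rescaling generators \cite[Appendix~A]{Ng10}.

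\begin{theorem}\label{thm:linf}
Fix constants $c_{ij}\in\Q$, and define $\ell_k$ by \eqref{eq:derived} using $H+\sum c_{ij}\mu^{(i)}\mu^{(j)}$. If two pointed links are Legendrian isotopic, then there is an $L_\infty$ morphism between their $L_\infty$ algebras that induces an isomorphism on $\ell_1$ homology.
\end{theorem}

\section{Two-Copy Interpretation of the LSFT Algebra}\label{sec:two}

In this section $\Lambda$ is a knot with one base point, $A=A(\Lambda)$, and $\alg=\alg(\Lambda)$. There is a tautological filtered algebra map
\[
\tau\co W(A)\to\alg,\qquad \tau(a)=a,\quad \tau(\hat a)=da-\partial a,\quad \tau(\varphi)=F.
\]
It satisfies $\tau D=d\tau$, because $d^2=[F,\cdot\,]$ and $dF=0$. We first reduce Theorem~\ref{thm:model} to a statement about the mapping cone of $\gr^1\tau$. We then identify this cone geometrically.

\subsection{Reduction to weight one}

A \emph{based bimodule} is a dg $A$-bimodule that is free as a graded bimodule, with a given finite homogeneous basis. Tame isomorphisms of based bimodules are defined by (E1) and (E2), with $u=0$. Let $E_i$ have basis $u,v$ with $|u|=i$ and $\partial u=v$. A finite sum of $E_i$'s is \emph{trivial}. A based bimodule $M$ is \emph{stably trivial} if $M\oplus E$ is tamely isomorphic to $E'$ for some trivial $E,E'$. For trivial $E$, let $R\langle E\rangle$ be the corresponding weight-one stabilization of $R$.

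\begin{lemma}\label{lem:tame}
A filtered algebra map $\Phi\co R\to R'$ is a tame isomorphism if $\gr^0\Phi$ and $\gr^1\Phi$ are. If both are the identity, then $\Phi$ is a composition of maps of type \textup{(E2)}.
\end{lemma}

\begin{proof}
Elementary maps of $\gr^0$ and $\gr^1$ lift to $R$, so it suffices to prove the second statement. List all generators, including $t$, as $c_1,\dots,c_m$. Let $\Psi_k$ agree with $\Phi$ on $c_1,\dots,c_k$ and fix the other generators. It induces the identity on $\gr R$, so it is invertible. The map $\Psi_{k-1}^{-1}\Psi_k$ fixes every generator except $c_k$, which it changes by terms of higher weight. The product of these maps is $\Phi$.
\end{proof}

\begin{lemma}\label{lem:basic}
\textup{(a)} If $R\approx R'$, the same holds after applying the same stabilization to both.

\textup{(b)} If trivial bimodules $E,E'$ are tamely isomorphic, then $R\langle E\rangle\approx R\langle E'\rangle$.

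\textup{(c)} A tame isomorphism between LSFT algebras is a basis change in the sense of \cite[Definition~2.10]{Ng10}.
\end{lemma}

\begin{proof}
Part (a) is clear for tame isomorphisms. For a gauge change by $\alpha$, replace the new generator $v$ by $v+[\alpha,u]$.

For (b), let $f\co E\to E'$ be tame. Extend $\Id_R$ by $u\mapsto f(u)$ and $v\mapsto df(u)$ for each pair $u,v$ in $E$. This map commutes with $d$, and it is tame by Lemma~\ref{lem:tame}.

For (c), we must check that the factorization can be made to respect the pairing of $p_j$ with $q_j$. A conjugate of a map of type (E2) by one of type (E1) is a product of maps of type (E2); when $c=t$, use Lemma~\ref{lem:tame}. So one map of type (E1) suffices. After renumbering the pairs, it permutes only $p$'s whose degrees agree modulo $|t|$. Up to signs and powers of $t$, a transposition of two such $p$'s is a product of three maps of type (E2).
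\end{proof}

\begin{proposition}\label{prop:lift}
Let $(R,d,F)$ and $(R',d',F')$ be free curved algebras with $\gr^0R=\gr^0R'=A$. Let $\tau\co R\to R'$ be a filtered graded algebra map with $\tau|_A=\Id$, $\tau d=d'\tau$, and $\tau F=F'$. If $\Cone(\gr^1\tau)$ is stably trivial, then $R\langle E\rangle\approx R'\langle E'\rangle$ for some trivial $E,E'$.
\end{proposition}

\begin{proof}
\textsc{Step 1: making $\tau$ a projection.}
For each weight-one generator $m$ of $R'$, stabilize $R$ by $u_m,v_m$, and set $\tau u_m=m$ and $\tau v_m=d'm$. The map $\tau$ still commutes with the derivations. It has an algebra section $\iota$, which fixes $A$ and sends $m$ to $u_m$. Replace each weight-one generator $c$ other than the $u_m$ by $\tilde c=c-\iota\tau c$. These are changes of type (E2), and the $\tilde c$ form a basis of $L=\ker\gr^1\tau$.

On $\gr^1R'$ put $\lambda=\partial\iota-\iota\partial$. For $w$ in the original $\gr^1R$ we have
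\[
\lambda(m)=\tilde v_m,\qquad \partial\lambda=-\lambda\partial,\qquad \partial\tilde w=\widetilde{\partial w}-\lambda\tau w.
\]
So $L$ is a shift of the original cone, and it is stably trivial. We stabilize further, by generators that $\tau$ sends to zero, and make a tame change of generators inside $\ker\tau$. Then $L$ is trivial, with basis $u_i$ and $v_i=\partial u_i$.

Identify $R'$ with its image under $\iota$. We now have two curved structures on the algebra $R'\langle L\rangle$. One is $(d,F)$, which comes from the stabilization of $R$. The other is $(d_0,F')$, the stabilization of $R'$. Let $I=\ker\tau\subset\F^1$ be the closed ideal generated by the $u_i$ and $v_i$. The derivation $\theta=d-d_0$ takes values in $I$, and $G=F-F'$ lies in $I$.

\smallskip
\textsc{Step 2: a contraction.}
Define $K$ on $I$ by $K(wv_iw')=(-1)^{|w|}wu_iw'$ and $K(wu_iw')=0$, where $w$ is a word in $R'$. As in \cite[Lemma~2.16]{Ng10}, the Leibniz rule gives $d_0K+Kd_0=\Id$ on $I$. Write $\partial_0=\gr d_0$.

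Let $\vartheta$ be a derivation of the associated graded algebra that has degree $-1$, raises weight by $k\geq0$, takes values in $\gr I$, and anticommutes with $\partial_0$. The map $K$ is $R'$-bilinear in the graded sense, so $K\vartheta$ is a derivation on $\gr R'$. Extend it to a derivation $\zeta$ by $\zeta u_i=0$ and $\zeta v_i=-\vartheta u_i$. Then
\begin{equation}\label{eq:exact}
[\partial_0,\zeta]=\vartheta.
\end{equation}
Indeed, on $\gr R'$ the left side is $\partial_0K\vartheta+K\partial_0\vartheta=\vartheta$. On $u_i$ it is $\vartheta u_i$, and on $v_i$ it is $-\partial_0\vartheta u_i=\vartheta v_i$. Let $\Phi_\zeta$ be the algebra map that sends each generator $c$ to $c+\zeta c$. Note that $\tau\Phi_\zeta=\tau$.

\smallskip
\textsc{Step 3: removing $\theta$ and $G$.}
First take $\vartheta=\gr\theta$, with $k=0$. It vanishes on $A$ and on $L$, and it maps $\gr^1R'$ into $L$. So $\vartheta^2=0$, and $\vartheta$ anticommutes with $\partial_0$. The corresponding $\zeta$ also vanishes on $A$ and $L$, so $\Phi_\zeta$ is tame. Conjugation by $\Phi_\zeta$ changes $\gr d$ to $\gr d-[\partial_0,\zeta]=\partial_0$.

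Now suppose that for some $k\geq1$ the derivation $\theta$ raises weight by at least $k$, and $G\in\F^k$. We have just arranged this for $k=1$. Since $d_0G=-\theta F\in\F^{k+1}$, we have $G\equiv d_0KG$ modulo $\F^{k+1}$. A gauge change by $-KG\in I\cap\F^k$ therefore puts $G$ in $\F^{k+1}$, and it preserves the hypothesis on $\theta$. The identity
\[
d_0\theta+\theta d_0+\theta^2=[G,\cdot\,]
\]
now shows that the part $\vartheta$ of $\theta$ that raises weight by exactly $k$ anticommutes with $\partial_0$. By \eqref{eq:exact}, conjugation by $\Phi_\zeta$ removes this part. It changes $F$ by an element of $I\cap\F^{k+1}$. So the hypothesis holds for $k+1$.

The operations for $k\geq1$ converge to one automorphism inducing the identity on $\gr$, followed by one gauge change. The automorphism is tame by Lemma~\ref{lem:tame}, and in the limit $(d,F)=(d_0,F')$.
\end{proof}

\subsection{The two-copy bimodule}

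We use the invariance of the DGA in the following form. See \cite{Che,ENS} for the Reidemeister moves, and \cite{Mis,NR} and \cite[\S2.2]{NRSSZ} for link gradings and base points. Appendix~A shows that it holds with our signs.

\begin{theorem}\label{thm:chekanov}
In a generic Legendrian isotopy of a pointed link, the DGA changes as follows. When a base point passes a crossing $q$, the generator $q$ is multiplied on one side by the corresponding $t_i^{\pm1}$. A Reidemeister III move changes the DGA by graded automorphisms $q\mapsto\pm q+v$, with $v$ not involving $q$. A Reidemeister II move changes it by such automorphisms and a stabilization by the two new crossings. These maps respect the link grading: $v$ is a sum of composable words that begin and end on the same components as $q$.
\end{theorem}

Let $\Lambda_1,\Lambda_2$ be knots, with $\Lambda_1$ far above $\Lambda_2$ in the $z$ direction. Every generator $q$ at a crossing between them jumps from $\Lambda_1$ to $\Lambda_2$. These \emph{mixed} generators form a basis of a dg bimodule $B(\Lambda_1,\Lambda_2)$, on which $A(\Lambda_1)$ acts on the left and $A(\Lambda_2)$ on the right. Translations of the $xy$ plane lift to contact isotopies. By Theorem~\ref{thm:chekanov}, translating one knot changes $B(\Lambda_1,\Lambda_2)$ by tame isomorphisms and by adding or removing trivial summands. The projections can be made disjoint, so \emph{$B(\Lambda_1,\Lambda_2)$ is stably trivial}.

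Take $\Lambda_2=\Lambda$. Let $\Lambda_1$ be the $1$-jet of a small Morse function on $\Lambda$, moved far upward. We choose the function to have two critical points, both just after the base point. They give two crossings, first $x$ and then $y$. We arrange that the projection of $\Lambda_1$ lies to the left of that of $\Lambda_2$, except between $x$ and $y$. Both copies have their base point over that of $\Lambda$. Let $B=B(\Lambda_1,\Lambda_2)$, viewed as an $A$-bimodule.

A basis of $B$ consists of $x$, $y$, and one element $\bar s$ for each letter $s=p_j,q_j$. The generator $\bar s$ jumps from the copy of $s^-$ on $\Lambda_1$ to the copy of $s^+$ on $\Lambda_2$. With a suitable Maslov potential, $|x|=0$, $|y|=-1$, and $|\bar s|=|s|$. Let $\alg$ act on $B$ through $A$, so that each $p_j$ acts as zero. Put $\bar t=tx$, and extend the bar to a derivation $\alg\to B$ of degree zero. It vanishes on $\F^2\alg$.

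\begin{proposition}\label{prop:two}
For a suitable choice of signs $\sigma$ on $\Lambda_1\cup\Lambda_2$,
\[
\partial\bar a=\overline{da}+[y,a]\quad(a\in\alg),\qquad \partial y=-\bar F.
\]
\end{proposition}

\begin{proof}
Four crossings lie over each crossing of $\Lambda$. Give each of their negative quadrants the sign of the corresponding quadrant of $\Lambda$. By (S2), a positive quadrant over a quadrant $Q$ labeled $s$ then has sign $\{s,s^*\}\sigma(Q)$.

Picture $\Lambda$ as running east. The negative quadrants at $x$ are the wide ones, north and south. Those at $y$ are the narrow ones, east and west. The following signs satisfy (S2):
\[
\begin{array}{c|cccc}
&\text{north}&\text{east}&\text{south}&\text{west}\\ \hline
x&+&-&-&+\\
y&-&-&+&+
\end{array}
\]

Disks are either thin or thick, as in \cite{Mis,Sab}. If two sides of a disk face each other across the strip between the copies, then convexity forces them to run parallel in both directions until the disk closes up. Such a disk lies in the strip and is \emph{thin}. Any other disk collapses to a disk for $\Lambda$ and is \emph{thick}.

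\smallskip
\textsc{Thick disks.}
A thick disk contributing to $\partial\bar s$ amounts to a disk for $\Lambda$ with a distinguished corner $s^*$ and a place where its boundary passes from $\Lambda_1$ to $\Lambda_2$. All remaining corners must be $q$'s. If this place is a corner $c$, then $c$ is replaced by $\bar c$. Otherwise it is at $x$, and a letter $t$ or $t^{-1}$ is replaced by $tx=\bar t$ or by $-xt^{-1}=\overline{t^{-1}}$. The positive corner supplies the factor $\{s^*,s\}$. So thick disks contribute $\overline{\{h,s\}}$. They do not contribute to $\partial x$, since the positive quadrants at $x$ are narrow.

\smallskip
\textsc{Thin disks.}
The small bigon between $x$ and $y$ contributes $-y$ to $\partial x$. Every other thin disk lies in the long strip from $y$ to $x$, with $\Lambda_1$ to the north. Its negative mixed corner is at its western end, and its positive corner is at its eastern end.

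A western end at $y$ contributes the factor $-y$. A western end at a chord endpoint $z=s^-$ lies on either copy of the transverse strand. It has a southeast corner $s$ followed by a northeast corner $s^*$. One of them is mixed, and the other must be a $q$. By (S2) their signs have product $\{s^*,s\}$. Summing over the two copies gives the factor $-\bar\mu_z$.

Now fix an eastern end at a chord endpoint $z$. The western ends before $z$ contribute a total factor $-Y$, where $Y=y+\overline{M_z}$. The eastern end has a northwest corner followed by a southwest corner. If the second is the positive corner, then the first is some $q$ with $q^-=z$. By (S2) their signs have product $+1$, and the side after the positive corner runs west. So we get $Yq$ in $\partial\bar q$. If the first is the positive corner, then the second is some $q$ with $q^+=z$. Their signs have product $-1$, and by (S1) the side between them has direction $-(-1)^{|q|}$. So we get $-(-1)^{|q|}qY$ in $\partial\bar q$.

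Both ends may also lie at the same crossing, and then the disk is a small square. View it as lying along the overstrand, at $z=q^-$. Its unmixed corners are negative exactly when the western transverse strand belongs to $\Lambda_1$. This means that the understrand runs north, that is, that $q$ is even. In this case the rules above give $\bar\mu_{q^-}q$ in $\partial\bar q$.

By \eqref{eq:delta}, thin disks contribute $\overline{\delta q}+[y,q]$ to $\partial\bar q$. They contribute nothing to $\partial\bar p$, and $\overline{\delta p}+[y,p]=0$ as well. Finally, the disks with eastern end at $x$ give
\[
\partial x=t^{-1}(y+\overline{M_{t^-}})t-y,\qquad\text{so}\qquad \partial\bar t=\overline{dt}+[y,t].
\]

This proves the first formula on generators, and the Leibniz rule gives it in general. It follows that $0=\partial^2\bar t=[\bar F+\partial y,t]$. No nonzero element of a free $A$-bimodule commutes with $t$, since conjugation by $t$ has only infinite orbits on words. Hence $\partial y=-\bar F$.
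\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The cone of $\gr^1\tau$ is $\gr^1\alg\oplus\Sigma\gr^1W(A)$, where $\Sigma$ raises degree by one and $\partial\Sigma w=\tau w-\Sigma\partial w$. Thus for $a\in A$,
\[
\partial\Sigma\hat a=(da-\partial a)+\Sigma\widehat{\partial a}-[\Sigma\varphi,a],\qquad \partial\Sigma\varphi=F,
\]
where $da-\partial a$ and $F$ are read modulo $\F^2$. By Proposition~\ref{prop:two}, the assignment $p_j\mapsto\bar p_j$, $\Sigma\hat a\mapsto\bar a$, $\Sigma\varphi\mapsto-y$ is a tame isomorphism from the cone to $B$. Since $B$ is stably trivial, Proposition~\ref{prop:lift} applies.
\end{proof}

\subsection{Pairing the stabilizations}

Theorem~\ref{thm:model} uses unpaired stabilizations. To pair them when the rotation number is nonzero, we need one more geometric fact. Put $N=2|r(\Lambda)|$. For a based bimodule $M$, let $\chi(M)=\sum(-1)^{|m|}|m|$, summed over the basis. Note that $\chi(E_i)=(-1)^i$.

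\begin{lemma}\label{lem:sweep}
There are tamely isomorphic trivial $A$-bimodules $C,C'$ with $\chi(C)-\chi(C')=N$.
\end{lemma}

\begin{proof}
Let $U$ be a very large one-crossing unknot far above $\Lambda$. Its DGA maps to $\Z$ by $q\mapsto0$, $t\mapsto-1$, and hence maps to $A$. Consider the based bimodule $A\otimes_{A(U)}B(U,\Lambda)$. Translate the projection of $\Lambda$ from outside $U$ to the inside of one lobe. We can do this so that the base point of $\Lambda$ crosses $U$ exactly once, and so that $\Lambda$ avoids the crossing and the base point of $U$.

By Theorem~\ref{thm:chekanov} we obtain based bimodules $0=B_0,B_1,\dots,B_l=0$ and tame isomorphisms $B_j\oplus C_j\cong B_{j+1}\oplus C_j'$, with $C_j,C_j'$ trivial. Each of these preserves $\chi$, except for one that shifts the degree of a single basis element by $\pm N$. Composing them gives a tame isomorphism $\bigoplus C_j\cong\bigoplus C_j'$ that changes $\chi$ by $\pm N$.
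\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
An equivalence reduces modulo $\F^1$ to a stable tame isomorphism. For the converse, note that a tame isomorphism $f$ of DGAs induces an isomorphism of the algebras $W$, with $\hat a\mapsto\widehat{f(a)}$. It is tame by Lemma~\ref{lem:tame}. If a DGA is stabilized by $u,v$, then $W$ is stabilized once in each weight, as we see by using the generators $u,Du,\hat u,D\hat u$.

By Theorem~\ref{thm:model} and Lemma~\ref{lem:basic}(a), some stabilizations of $\alg(\Lambda)$ and $\alg(\Lambda')$ are therefore related by $\approx$. Add the same weight-one stabilizations to both sides until every weight-zero stabilization has a partner. We obtain
\begin{equation}\label{eq:almost}
R\langle E\rangle\approx R'\langle E'\rangle,
\end{equation}
where $R$ and $R'$ are obtained from $\alg(\Lambda)$ and $\alg(\Lambda')$ by paired stabilizations.

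A tame isomorphism preserves the number of generators of each weight in each degree modulo $N$. So $R$ and $R'$ have the same number of $q$'s, and hence of $p$'s, in each degree modulo $N$. The same is then true of the bases of $E$ and $E'$. For $i\in\Z/N$, let $n_i$ be the number of summands $E_j$ with $j\equiv i$ in $E$, minus the number in $E'$. We have shown that $n_i+n_{i+1}=0$.

If $N=0$, then all $n_i$ vanish, since only finitely many are nonzero. If $N>0$, then $n_i=(-1)^ik$ and $\chi(E)-\chi(E')=kN$ for some integer $k$. Lemmas~\ref{lem:basic} and~\ref{lem:sweep} allow us to add $C$ to either side of \eqref{eq:almost} and $C'$ to the other. This changes $k$ by $1$ in either direction, so we may assume $k=0$.

Now $E$ and $E'$ differ only by rescaling summands by powers of $t$. By Lemma~\ref{lem:basic}(b) we may take $E=E'$. Adding the weight-zero partners of $E$ to both sides of \eqref{eq:almost} makes all stabilizations paired.
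\end{proof}

\section{Proof of Invariance for the Hamiltonian}\label{sec:inv}

A generic isotopy of pointed links consists of moves of a base point through a crossing, Reidemeister III moves, and Reidemeister II moves. We establish the equation satisfied by $H$ and then treat these in turn. Primes refer to the second of the two links related by a move, and the signs $\sigma$ are carried along with the crossings.

\subsection{The master equation}

Given an odd loop $X_z$ at the arc of each point $z$, let $D_X$ be the derivation with
\[
D_Xs=X_{s^-}s-(-1)^{|s|}sX_{s^+}
\]
for every letter $s$. If $X_z$ depends only on the arc of $z$, then $D_X$ is inner and vanishes on cyclic words. For odd $Y$, the factor $\mu_z$ in a cyclic word $Y\mu_z$ contributes $-Ys$ to $\{Y\mu_z,s\}$ if $s^-=z$, and $(-1)^{|s|}sY$ if $s^+=z$. Therefore
\begin{equation}\label{eq:DS}
\{S,\cdot\}=D_X,\qquad X_z=\frac12\Bigl(\sum_{z'<z}\mu_{z'}-\sum_{z'>z}\mu_{z'}\Bigr).
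\end{equation}
In the same way $\{\mu^3,\cdot\}$ is inner, so $\mu^3$ is central in $\NN$.

\begin{lemma}\label{lem:master}
On cyclic words without $t_i^*$ we have $\{S,\cdot\}=\delta$. The string term of any ordering of the points on each arc satisfies $\{S,S\}=\frac16\mu^3$. Consequently $\{H,H\}=\frac16\mu^3$.
\end{lemma}

\begin{proof}
On the $i$-th arc, with initial point $t_i^+$, subtract $\mu_{t_i^+}-\frac12\mu^{(i)}$ from every $X_z$. This does not change $D_X$ on cyclic words. The new $X_z$ is $-\frac12\mu_z$ at the initial point and $M_z+\frac12\mu_z$ elsewhere. Since $s\mu_{s^+}=-\mu_{s^-}s$ for every letter, the new $D_X$ agrees with \eqref{eq:delta}.

For the second statement use $X$ from \eqref{eq:DS}. We have $D_X\mu_z=X_z\mu_z+\mu_zX_z$, so in $\NN$,
\[
\{S,S\}=\sum_z(D_X\mu_z)X_z=2\sum_z\mu_zX_z^2=\frac16\Bigl(\mu^3-\sum_z\mu_z^3\Bigr).
\]
For the last equality, take distinct points on one arc. On both sides the cyclic word $\mu_z\mu_{z'}^2$ has coefficient $\frac12$, and $\mu_z\mu_{z'}\mu_{z''}$ has coefficient $\frac12(1-1+1)=\frac12$. The sum $\sum\mu_z^3$ vanishes because $\mu_{s^-}^3=-\mu_{s^+}^3$ in $\NN$. The last statement now follows from Theorem~\ref{thm:ng}.
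\end{proof}

\subsection{Moving a base point}

Suppose that the base point with letter $t$ moves forward past the chord endpoint $z=s^-$. Identify $\PP'$ with $\PP$ by
\begin{equation}\label{eq:bp}
s'=ts,\qquad (s^*)'=s^*t^{-1},\qquad (t^*)'=t^*+\mu_zt^{-1},
\end{equation}
fixing the other letters. The first two formulas identify $h'$ with $h$. The third makes the substitution preserve the cyclic one-form $\sum p_j\,\mathrm{d}q_j+\sum t_i^*\,\mathrm{d}t_i$. So it is the cotangent lift of $q\mapsto tq$ or $q\mapsto qt^{-1}$, and it is canonical.

We have $\mu_z'=t\mu_zt^{-1}$, $\mu'_z+\mu'_{t^-}=\mu_{t^-}$, and $\mu'_{t^+}=\mu_{t^+}+\mu_z$. The other $\mu$'s are unchanged. Hence
\[
S'-S=-\tfrac12(\mu_z'\mu'_{t^-}-\mu_{t^+}\mu_z).
\]
This vanishes, because $\mu_z'\mu'_{t^-}=-t\mu_z(\mu_{t^+}+\mu_z)t^{-1}$ equals $\mu_{t^+}\mu_z$ in $\NN$. So $H'=H$.

\subsection{Reidemeister III}

Let the small triangle of $\Lambda$ have corners $s_1,s_2,s_3$ in counterclockwise order, and let $\sigma_\triangle$ be the product of their signs. Let $\epsilon_i$ be the direction of the side from $s_i$ to $s_{i+1}$. The term of the triangle is $\triangle=\sigma_\triangle\epsilon_1s_2s_3s_1$. The triangle of $\Lambda'$ has the same term, since both $\sigma_\triangle$ and $\epsilon_1$ change sign. Put
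\[
g=\sigma_\triangle\{s_1^*,s_1\}\{s_2^*,s_2\}\{s_3^*,s_3\}\,s_3^*s_2^*s_1^*,\qquad \Phi=\exp\{g,\cdot\}.
\]
The element $g$ has degree $-1$. It has positive weight, because the heights of the three strands are linearly ordered and so the $s_i$ are not all $p$'s. The canonical transformation $\Phi$ is given by
\[
\Phi(s_1)=s_1+\sigma_\triangle\{s_2^*,s_2\}\{s_3^*,s_3\}\,s_3^*s_2^*
\]
and the cyclic permutations of this formula, and it fixes all other letters.

As in \cite[Lemma~4.4]{Ng10}, we have $\Phi(h-\triangle)=h'-\triangle$. The argument is local. Consider a disk other than the triangle with a corner $s_1$ that covers the triangle. It has a companion in which the triangle is cut off, with corners $s_3^*,s_2^*$. By (S2), the two together contribute the factor $\Phi^{-1}(s_1)$ to $h$. After the move they become one disk with corner $s_1$. In the opposite quadrant, a single corner $s_1$ becomes such a pair, which contributes $\Phi(s_1)$ to $h'$. The same holds at $s_2$ and $s_3$, and all other local pieces of disks persist.

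It remains to show that $\Phi(\triangle+S)=\triangle+S'$. The move interchanges the two adjacent points $z<z'$ at the ends of each side of the triangle. So $S'-S=\sum\mu_z\mu_{z'}$, summed over the three sides. By (S1),
\[
\sigma_\triangle\epsilon_1\{g,s_2\}s_3s_1=\epsilon_1\{s_1^*,s_1\}\,s_1^*\mu_{s_3^+}s_1=\epsilon_3\,\mu_{s_3^+}\mu_{s_1^-}
\]
in $\NN$, and this is the summand for the side from $s_3$ to $s_1$. Hence $\{g,\triangle\}=S'-S$.

By \eqref{eq:DS}, the bracket $\{S,g\}$ is obtained by inserting $\pm(X_{z'}-X_z)=\pm\frac12(\mu_z+\mu_{z'})$ between consecutive letters of $g$. Each insertion changes sign when $z$ and $z'$ are interchanged, so $\{g,S'\}=-\{g,S\}$. The derivation $\{g,\cdot\}$ kills each $s_i^*$. By the formula for $\Phi$ it also kills each sum $\mu_z+\mu_{z'}$, so $\{g,\{g,S\}\}=0$. We conclude that
\[
\Phi(S)=S+\{g,S\},\qquad \Phi(\triangle)=\triangle+(S'-S)-\{g,S\}.
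\]
Thus $\Phi(H)=H'$.

\subsection{Reidemeister II}

Suppose that $\Lambda$ has two more crossings than $\Lambda'$. They bound a bigon with corners $\xi=p_a$ and $\eta=q_b$, whose term is $\kappa\eta\xi$ with $\kappa=\pm1$. We place no restriction on the move. Call $p_a,q_a,p_b,q_b$ the \emph{new} letters, and write $\NN=\NN'\oplus\NN''$, where $\NN''$ consists of the words containing a new letter. Let $J\subset\PP$ be the closed ideal generated by $q_a$ and $p_b$.

Define the \emph{action} of $p_j$ to be the length of its chord at the moment of tangency, and that of $q_j$ to be the negative of this. The letters $t_i,t_i^*$ have action zero. Then the bigon has action zero. Every other disk covers a region whose area stays bounded below, so after rescaling it has action at least $1$. The action of any word is at most a constant times its weight.

\begin{lemma}\label{lem:eval}
There is a filtered algebra map $e\co\PP\to\PP'$ that is the identity on $\PP'$, vanishes on $J$ and on $\{H,J\}$, and satisfies $e(H)=H'$.
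\end{lemma}

\begin{proof}
Write $h\equiv\kappa\eta\xi+V$ modulo $J$, where $V$ does not involve $q_a$ or $p_b$. The corners $\xi,\eta$ of the disks counted by $V$ lie in the quadrants opposite the bigon. A disk for $\Lambda'$ may pass several times through the neck between the two strands. Cutting it at each passage gives a tree of disks counted by $V$, in which every $\xi$ corner is glued to an $\eta$ corner. This is a bijection; compare \cite[Lemma~4.7]{Ng10}.

Gluing disks with terms $\alpha\xi$ and $\eta\beta$ gives the term $-\kappa\alpha\beta$. To see this, let $\epsilon$ be the direction of the side of the bigon from $\xi$ to $\eta$. By (S2) the signs of the two glued corners have product $\epsilon\kappa$. The side leaving the glued $\xi$ and the side entering the glued $\eta$ both have direction $-\epsilon$. Apart from the signs of the other corners, $\alpha\beta$ therefore has coefficient $\epsilon\kappa$, while the glued disk has coefficient $-\epsilon$.

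Consider trees in which exactly one new corner is left unglued. Define $e(\eta)=-\kappa\sum\alpha$, summed over those with term $\alpha\xi$, and $e(\xi)=-\kappa\sum\beta$, summed over those with term $\eta\beta$. A tree of $n$ disks has action at least $n$, so these sums converge and $e(\xi)$ has positive weight. Set $e(q_a)=e(p_b)=0$.

Applying $e$ to the term of a disk attaches trees at its new corners in all possible ways. Decomposing a tree at the disk that contains its unglued corner gives
\[
e\{\kappa\eta\xi+V,q_a\}=e\{\kappa\eta\xi+V,p_b\}=0.
\]
The remaining terms of $H$ that involve new letters contain $q_a$ or $p_b$, so their brackets with $q_a$ and $p_b$ lie in $J$. Hence $e\{H,J\}=0$.

Finally, $e(V)$ counts disks for $\Lambda'$ with a marked vertex of their tree, and $-e(\kappa\eta\xi)$ counts them with a marked edge. An immersed disk has no nontrivial symmetry, and a tree has one more vertex than it has edges. So $e(h)=h'$. Also $e(S)=S'$, since $\mu_z\in J$ at the four new points.
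\end{proof}

Let $S''$ be the part of $S$ that involves only new points. Put $U=S''-\frac12\mu'\mu''$ and $T=\kappa\eta\xi+U$. The derivation $\{\mu'\mu'',\cdot\}$ is inner on words in the old letters, and also on words in the new letters. In particular $\{T,\NN'\}=0$.

The element $S'+U$ is the string term for the ordering in which the new points are moved to the ends of their arcs. The two ends of each side of the bigon stay adjacent and keep their order. So \eqref{eq:DS} gives $\{S'+U,\eta\xi\}=\{S,\eta\xi\}=\delta(\eta\xi)$, and this is zero because the sides of the bigon meet no other crossing. Hence $\{S'',\eta\xi\}=0$, and $T$ has the form \eqref{eq:T}. Applying Lemma~\ref{lem:master} to $S'+U$ and to $S'$ gives
\begin{equation}\label{eq:TT}
\{T,T\}=\tfrac16(\mu^3-\mu'^3).
\end{equation}

\begin{proposition}\label{prop:RII}
There is a canonical transformation $\Phi$ of $\PP$ with $\Phi(H)=H'+T$.
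\end{proposition}

\begin{proof}
Define the \emph{order} of a word to be its action plus its weight minus one. Let $\g_k\subset\NN$ be the closed span of the words with nonnegative action, positive weight, and order at least $k$. Then $\{\g_k,\g_l\}\subset\g_{k+l}$. Weight tends to infinity with order, so $\exp\{g,\cdot\}$ is a canonical transformation for every $g\in\g_1$ of degree $-1$. Both $H-\kappa\eta\xi$ and $U$ lie in $\g_1$.

The derivation $\partial_0=\{\kappa\eta\xi,\cdot\}$ sends $q_a\mapsto\pm\eta$ and $p_b\mapsto\pm\xi$, and it kills the other letters. Take the derivation that reverses these two assignments, and divide it on each word by the number of new letters, as in \cite[Lemma~2.34]{Ng10}. This gives an operator $K$ on $\NN''$ with $\partial_0K+K\partial_0=\Id$. Both $\partial_0$ and $K$ preserve action and weight. Every word in the image of $K$ contains $q_a$ or $p_b$.

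Suppose that we have transformed $H$ into
\[
T+Z'+Z'',\qquad Z'\in\g_1\cap\NN',\quad Z''\in\g_k\cap\NN''.
\]
Initially this holds with $k=1$. Since $\mu^3$ is central, the transformed Hamiltonian still satisfies the master equation. By \eqref{eq:TT},
\[
\{Z',Z'\}-\tfrac16\mu'^3+2\partial_0Z''\in\g_{k+1}.
\]
Taking the component in $\NN''$ gives $\partial_0Z''\in\g_{k+1}$. Put $g_k=KZ''\in\g_k$. Modulo $\g_{k+1}$, the map $\exp\{g_k,\cdot\}$ changes the Hamiltonian by $-\partial_0g_k\equiv-Z''$. This gives the hypothesis for $k+1$. By the Campbell--Hausdorff formula, the compositions converge to $\Phi=\exp\{g,\cdot\}$ with $g\in\g_1$, and $\Phi(H)=T+Z$ for some $Z\in\NN'$.

It remains to identify $Z$. Each $\{g_k,\cdot\}$ maps both $J$ and $\PP'$ into $J$. So $\Phi(J)=J$, and $\Phi$ is the identity on $\PP'$ modulo $J$. By Lemma~\ref{lem:eval}, the map $e\Phi^{-1}$ is the identity on $\PP'$, and it vanishes on $J$ and on $\{T+Z,J\}$. Modulo $J$ we have $\{T+Z,q_a\}\equiv\pm\eta$ and $\{T+Z,p_b\}\equiv\pm\xi$. So $e\Phi^{-1}$ kills all four new letters, and
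\[
H'=e(H)=e\Phi^{-1}(T+Z)=Z.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:ham}.

\subsection{The $L_\infty$ structure}

\begin{proof}[Proof of Theorem~\ref{thm:linf}]
For $f\in\OO$ of positive weight, let $Q_f$ be the coderivation of the reduced symmetric coalgebra on the suspension of $A\comm$ whose components are the derived brackets \eqref{eq:derived} of $f$. The map $f\mapsto Q_f$ is a homomorphism of graded Lie algebras \cite{Vor}. Hence if $|g|=-1$ and $Q_g$ is locally nilpotent, then $\exp Q_g$ is an $L_\infty$ isomorphism from the structure defined by $H$ to the one defined by $\exp\{g,\cdot\}H$; compare \cite{CS}.

This applies to both Reidemeister moves. For Reidemeister III, if $g$ has weight at least two, then $Q_g$ lowers the number of factors. If $g$ has weight one, then $Q_g$ comes from a locally nilpotent derivation that sends one $q$ to a product of two others. For Reidemeister II we have $g\in\g_1$. So $Q_g$ raises the total action minus the number of factors by at least one, and this quantity is always negative. A base point move gives a strict isomorphism, since \eqref{eq:bp} preserves weight.

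These transformations fix each $\mu^{(i)}$ in $\OO$. For \eqref{eq:bp} this was computed above, and for the others it holds because $\mu^{(i)}$ has zero bracket with closed words. So they also fix $\sum c_{ij}\mu^{(i)}\mu^{(j)}$.

It remains to treat a stabilization. It adds to the Hamiltonian the term $\pm q_bp_a$, together with terms of weight two that are divisible by $p_aq_a$ or $p_bq_b$. Each added term contains a new $p$, so its derived brackets vanish on the old algebra. Each also contains a new $q$, so its derived brackets lie in the ideal $(q_a,q_b)$. Thus the inclusion of the old algebra and the projection onto it are strict $L_\infty$ morphisms. They are quasi-isomorphisms, because $\ell_1q_a=\pm q_b$ and the characteristic is zero. Composing these morphisms along the isotopy proves the theorem.
\end{proof}

\section*{Appendix A: Orientation Signs}

Theorem~\ref{thm:chekanov} is usually stated with the following sign rule \cite{ENS,NRSSZ}. At each even crossing, the two quadrants on one side of the understrand, say the left, are shaded. A disk gets a factor $-1$ for each shaded corner. We check that for links this rule and ours give the same DGA after rescaling. The argument is that of \cite[Appendix~A]{Ng10} for knots.

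Let $\epsilon^-$ denote the direction of the side entering a corner. After changing signs of generators, we may assume that $\sigma=-\epsilon^-$ on negative quadrants. By (S2), the sign of a positive quadrant is then the direction $\epsilon_0$ of the side leaving it. So a disk with one positive corner contributes to $\partial q$ with sign $\prod(-\epsilon^-)$, the product being over its negative corners.

Suppose that $k$ of these corners are odd, so that $k\equiv|q|-1\pmod 2$. By (S1) their directions $\epsilon^-$ alternate, starting with $\epsilon_0$. They therefore contribute $\epsilon_0^k(-1)^{k+\binom k2}$. The usual rule gives $-\epsilon^-$ at each even negative corner and $\epsilon_0^k$ at the positive corner. Thus the two rules differ by $(-1)^{k+\binom k2}$.

Put $b(n)=(-1)^{n(n-1)/2}$, so that $b(m+n)=(-1)^{mn}b(m)b(n)$. The word of the disk has degree $|q|-1$, and hence
\[
(-1)^{k+\binom k2}=b(|q|)\prod_c b(|c|),
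\]
where $c$ runs over its letters, including the $t_i^{\pm1}$. The rescaling $c\mapsto b(|c|)c$ therefore intertwines the two differentials. Up to the signs of generators, it preserves the form of every map in Theorem~\ref{thm:chekanov}.

\end{document}
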